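\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{hypo}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{rems}{Remarks}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{An elementary proof of logarithmic stability in the Calder\'on problem for Painlev\'e-Liouville manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a closed Riemannian manifold, and equip $M=[0,1]\times K$ with a metric $\alpha^4(dx^2+g_K)$ whose associated Schr\"odinger potential has the form $\phi_1(x)+\phi_2(\omega)$. Daud\'e, Kamran and Nicoleau showed that the Dirichlet-to-Neumann map determines $\alpha$ with H\"older stability at the boundary and logarithmic stability in $M$. We give a short self-contained proof of their theorem. The interior estimate comes from a single entire function, which we bound on a vertical segment with a finite Blaschke product and then compare with a Fourier transform by Plancherel's theorem. The argument also gives logarithmic stability on all of $M$ from measurements on one boundary component, with no further assumption.
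\end{abstract}

\noindent\textit{Keywords}. Calder\'on problem, stability, separation of variables, Blaschke products.

\noindent\textit{2020 Mathematics Subject Classification}. Primary 35R30; Secondary 34A55, 58J32.

\tableofcontents

\section{Introduction}

Stability in the Calder\'on problem asks how close two metrics must be when their Dirichlet-to-Neumann (DN) maps are close. Daud\'e, Kamran and Nicoleau \cite{DKN} answered this question for a class of cylinders on which the Laplace equation separates. Our purpose is to give a simpler proof of their result. We begin with the setting.

Let $(K,g_K)$ be a smooth closed connected Riemannian manifold of dimension $n-1$, with $n\geq3$. Put
\[
M=[0,1]\times K,\qquad \Gamma_j=\{j\}\times K\quad (j=0,1),\qquad g_0=dx^2+g_K .
\]
We write $(x,\omega)$ for points of $M$ and identify each $\Gamma_j$ with $K$. For a metric $g=\alpha^4g_0$, the DN map $\Lambda_g$ sends $f\in H^{1/2}(\partial M)$ to the outward $g$-normal derivative of the solution of $\Delta_gu=0$, $u|_{\partial M}=f$. The partial DN map $\Lambda_{g,\Gamma_j}$ is obtained by taking $f$ supported on $\Gamma_j$ and restricting $\Lambda_gf$ to $\Gamma_j$.

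We compare two metrics $g=\alpha^4g_0$ and $\tilde g=\tilde\alpha^4g_0$ under the assumptions of \cite{DKN}. A tilde always marks an object attached to $\tilde g$.

\begin{hypo}\label{Hyp}
The numbers $c,B>0$ and $0<r<1$ are fixed, and:

\noindent i) $\alpha,\tilde\alpha\geq c$ and $\|\alpha\|_{C^{2,r}(M)},\|\tilde\alpha\|_{C^{2,r}(M)}\leq B$.

\noindent ii) The functions $w=\alpha^{n-2}$ and $\tilde w=\tilde\alpha^{n-2}$ satisfy
\[
q:=\frac{\Delta_{g_0}w}{w}=\phi_1(x)+\phi_2(\omega),\qquad
\tilde q:=\frac{\Delta_{g_0}\tilde w}{\tilde w}=\tilde\phi_1(x)+\tilde\phi_2(\omega).
\]
\end{hypo}

Manifolds with property ii) are called \emph{Painlev\'e-Liouville}. Throughout, $C$ and the constants implicit in $O(\cdot)$ depend only on $g_0,c,B,r$. The norm $C^k_E(\Gamma_j)$ is the supremum on $\Gamma_j$ of all derivatives of order at most $k$, normal ones included.

The result for the global problem is \cite[Theorem 1.1]{DKN}, here with an explicit exponent.

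\begin{thm}\label{Main1}
Assume Hypothesis \ref{Hyp} and $\|\Lambda_g-\Lambda_{\tilde g}\|_{H^{1/2}(\partial M)\to H^{-1/2}(\partial M)}\leq\e$, where $0<\e<1$.

\noindent i) \textup{[\textbf{At the boundary}]} There are $\theta_0,\theta_1,\theta_2\in(0,1]$, depending only on $r$, such that for $j=0,1$,
\begin{equation}\label{boundary}
\|\alpha-\tilde\alpha\|_{C^k_E(\Gamma_j)}\leq C\e^{\theta_k},\qquad k=0,1,2.
\end{equation}
ii) \textup{[\textbf{In the interior}]} With $\theta=r/(3n+12)$,
\begin{equation}\label{interior}
\|\alpha-\tilde\alpha\|_{C^{0,r}(M)}\leq C\Big(\ln\frac1\e\Big)^{-\theta}.
\end{equation}
\end{thm}

One additional lemma settles the partial problem.

\begin{thm}\label{Main2}
Assume Hypothesis \ref{Hyp} and $\|\Lambda_{g,\Gamma_j}-\Lambda_{\tilde g,\Gamma_j}\|_{H^{1/2}(K)\to H^{-1/2}(K)}\leq\e$ for one $j\in\{0,1\}$, where $0<\e<1$. Then \eqref{boundary} holds for this $j$, and \eqref{interior} holds on the whole of $M$.
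\end{thm}

\begin{rems}
1. Theorem \ref{Main2} strengthens \cite[Theorem 1.2]{DKN}. That result assumes in addition that $\int_0^1(\phi_1-\tilde\phi_1)$ is bounded by a power of $\e$. For data on $\Gamma_1$, it gives an estimate on $[\tau,1]\times K$ whose exponent tends to $0$ with $\tau$.

2. The restriction $n\geq3$ is implicit in \cite{DKN}. For $n=2$ the DN map does not see the interior values of $\alpha$.
\end{rems}

We now place the proof in the literature. Logarithmic stability for Euclidean conductivities is due to Alessandrini \cite{Al}, and Mandache \cite{Ma} showed that a logarithmic modulus is in general unavoidable. For admissible geometries, Caro and Salo \cite{CS} obtained a log-log estimate by inverting a geodesic ray transform. No such inversion is available for a general closed $K$.

The only previous proof of Theorem \ref{Main1} that we know is that of \cite{DKN}, which builds on \cite{DKN21} and on Gendron's work \cite{Ge}. We keep its separation of variables and the order in which it recovers the unknowns: boundary values, then $\phi_2$, then $\phi_1$, then $\alpha$. The proofs differ in three main ways.

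\begin{itemize}
\item In \cite{DKN} each DN map is diagonalized in its own basis. The eigenvalues are matched using monotonicity of the Weyl-Titchmarsh and characteristic functions, min-max arguments and the sharp Weyl law. We test both maps on the same eigenfunction, so nothing has to be matched.

\item In \cite{DKN} transformation operators lead to a moment problem. Its solution by M\"untz approximation, and the inversion of an auxiliary integral operator, are taken from \cite{DKN21,Ge}. Lemmas \ref{Blaschke} and \ref{Plancherel} replace all of this. About the radial equation they use only the leading term of its solutions.

\item The boundary estimate is imported in \cite{DKN} from Kang and Yun \cite{KY}, and the partial result relies on Carleman estimates. We prove the boundary estimate directly and need no Carleman estimate. Only textbook facts are used without proof.
\end{itemize}

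The individual tools are classical. Lemma \ref{Aless} is Alessandrini's identity \cite{Al}. Section \ref{BD} is a version of the method of oscillating boundary data \cite{KV,SU,Br,NT,KY}. The function $F$ in \eqref{F} also occurs in \cite{DKN,Ge}, and the comparison of products of Sturm-Liouville solutions with exponentials goes back to Borg \cite{Bo}; see also Horv\'ath \cite{Ho}. For interpolation by finite Blaschke products as a means of stable analytic continuation, see Trong and Truong \cite{TT} and their references. Absorbing an error by a large exponential weight is a familiar device for Volterra equations \cite{Bi}. The even extension in Lemma \ref{Plancherel} parallels the reflection argument of \cite{Is,HW}.

Section \ref{DN} contains an energy estimate and the integral identity. Section \ref{BD} proves \eqref{boundary} and controls $\phi_2-\tilde\phi_2$. Section \ref{Radial}, the core of the paper, controls $\phi_1-\tilde\phi_1$. Section \ref{Conf} returns to the conformal factors.

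\section{The Dirichlet-to-Neumann map}\label{DN}

The global assumption implies the partial one for both values of $j$, and $x\mapsto1-x$ exchanges $\Gamma_0$ and $\Gamma_1$. Unless stated otherwise, we therefore assume only
\begin{equation}\label{data}
\|\Lambda-\tilde\Lambda\|_{H^{1/2}(K)\to H^{-1/2}(K)}\leq\e,\qquad \Lambda:=\Lambda_{g,\Gamma_1}.
\end{equation}
We may take $\e$ smaller than any fixed constant, since otherwise both theorems follow from the a priori bounds. Gradients, integrals and norms refer to $g_0$ or $g_K$. We write $\Delta=\partial_x^2+\Delta_K$ and $L=-\Delta+q$. The pairing $\langle\cdot,\cdot\rangle$ is bilinear.

Since $Lw=0$, we have
\begin{equation}\label{conj}
L(wu)=-w^{-1}\dv(w^2\nabla u)=-\alpha^{n+2}\Delta_gu .
\end{equation}

\begin{lemma}\label{Energy}
The Dirichlet problem for $L$ is uniquely solvable, and
\begin{align}
\|z\|_{H^1(M)}&\leq C\big(\|Lz\|_{H^{-1}(M)}+\|z\|_{H^{1/2}(\partial M)}\big), && z\in H^1(M),\label{H1}\\
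\|z\|_{H^2(M)}&\leq C\|Lz\|_{L^2(M)}, && z\in H^1_0(M).\label{H2}
\end{align}
\end{lemma}

\begin{proof}
For $z\in H^1_0(M)$, \eqref{conj} and Poincar\'e's inequality give
\[
\langle Lz,\bar z\rangle=\int_Mw^2|\nabla(z/w)|^2\geq C^{-1}\|z\|_{H^1}^2 .
\]
Solvability and \eqref{H1} follow after subtracting an extension of the boundary value. Elliptic regularity for $\Delta z=qz-Lz$ then gives \eqref{H2}.
\end{proof}

We have $\Lambda f=\rho\,\partial_xu|_{\Gamma_1}$ with $\rho=\alpha^{-2}$. If the DN map is instead identified with the energy form of $g$, the same formula holds with $\rho=w^2$. We use only that $\rho$ is a nonzero power of $w$, so both conventions are covered.

\begin{lemma}\label{Aless}
Let $\beta=(\partial_xw/w)|_{\Gamma_1}$. Suppose that $v,\tilde v\in H^1(M)$ solve $Lv=\tilde L\tilde v=0$, vanish on $\Gamma_0$, and have traces $f,\tilde f$ on $\Gamma_1$. Then
\[
\Big|\int_M(q-\tilde q)v\tilde v-\int_K(\beta-\tilde\beta)f\tilde f\Big|
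\leq C\big(\e+\|(w-\tilde w)(1,\cdot)\|_{C^1(K)}\big)\|f\|_{H^{1/2}}\|\tilde f\|_{H^{1/2}} .
\]
\end{lemma}

\begin{proof}
Put $\Lambda_qf=\partial_xv|_{\Gamma_1}$. By Green's formula, $\Lambda_q$ and $\Lambda_{\tilde q}$ are symmetric and $\langle(\Lambda_q-\Lambda_{\tilde q})f,\tilde f\rangle=\int_M(q-\tilde q)v\tilde v$. By \eqref{conj},
\[
\Lambda_q-\beta=\frac w\rho\,\Lambda\,\frac1w,\qquad
\Lambda_{\tilde q}-\tilde\beta=\frac{\tilde w}{\tilde\rho}\,\tilde\Lambda\,\frac1{\tilde w}.
\]
Subtract these identities. The claim follows from \eqref{data}, because $\|\Lambda\|,\|\tilde\Lambda\|\leq C$ and multiplication by a function $m$ has norm at most $C\|m\|_{C^1(K)}$ on $H^{\pm1/2}(K)$.
\end{proof}

\section{Boundary determination and the angular estimate}\label{BD}

Fix $h_0\in(0,1)$ with $4h_0$ less than the injectivity radius of $K$. Given $\omega_0\in K$, let $\psi$ be the distance from a point lying at distance $2h_0$ from $\omega_0$. On the ball of radius $h_0$ about $\omega_0$, the function $\psi$ is smooth, with bounds independent of $\omega_0$, and $|\nabla\psi|=1$.

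For $0<h\leq h_0$, choose a real smooth $\chi$ supported in the ball of radius $h$ about $\omega_0$, with $\|\chi\|_{L^2}=1$ and $\|\chi\|_{H^m}\leq Ch^{-m}$ for $m=1,2,3$. Our test functions are
\begin{equation}\label{fmu}
f_\mu=e^{i\mu\psi}\chi,\qquad \mu\geq1 .
\end{equation}
For $\mu\geq1/h$ they satisfy $\|f_\mu\|_{H^{1/2}}^2\leq C\|f_\mu\|_{L^2}\|f_\mu\|_{H^1}\leq C\mu$. In this section we put $t=1-x$.

\begin{lemma}\label{WKB}
Let $v_\mu$ solve $Lv_\mu=0$, with $v_\mu=f_\mu$ on $\Gamma_1$ and $v_\mu=0$ on $\Gamma_0$. Then
\[
\|v_\mu-e^{-\mu t}f_\mu\|_{L^2(M)}\leq Ch^{-3}\mu^{-3/2},\qquad
\|\Lambda f_\mu-\mu\rho f_\mu\|_{L^2(K)}\leq C_h\,\mu^{1/2},
\]
where $C_h$ may also depend on $h$.
\end{lemma}

\begin{proof}
Set
\[
V=e^{\mu(i\psi-t)}b,\qquad b=(1-t^2)(\chi+t\chi_1),\qquad
\chi_1=i\nabla\psi\cdot\nabla\chi+\tfrac i2\chi\Delta_K\psi .
\]
Then $V=v_\mu$ on $\partial M$. Since $|\nabla\psi|=1$,
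\[
\Delta V=e^{\mu(i\psi-t)}\big[\mu\,(2i\nabla\psi\cdot\nabla b+ib\Delta_K\psi-2\partial_tb)+\Delta b\big].
\]
The coefficient of $\mu$ is a polynomial in $t$, which vanishes at $t=0$ by the choice of $\chi_1$. Hence, for each $t$,
\[
\|\Delta V\|_{L^2(K)}+\|V\|_{L^2(K)}\leq Ch^{-3}(1+\mu t)e^{-\mu t}.
\]
Every $\varphi\in H^1_0(M)$ satisfies $\|\varphi(1-t,\cdot)\|_{L^2(K)}\leq t^{1/2}\|\varphi\|_{H^1(M)}$, by the Cauchy-Schwarz inequality. So \eqref{H1} gives
\[
\|v_\mu-V\|_{H^1}\leq C\|LV\|_{H^{-1}}\leq Ch^{-3}\int_0^1t^{1/2}(1+\mu t)e^{-\mu t}\,dt\leq Ch^{-3}\mu^{-3/2}.
\]
As $\|b-\chi\|_{L^2(K)}\leq Ct/h$, the first estimate follows.

Next let $u$ be the $g$-harmonic function equal to $V$ on $\partial M$. By \eqref{conj}, $z=w(u-V)\in H^1_0(M)$ satisfies $Lz=w\Delta V+2\nabla w\cdot\nabla V$, which has $L^2$ norm at most $C_h\mu^{1/2}$. By \eqref{H2} and the trace theorem, $\|\partial_x(u-V)\|_{L^2(\Gamma_1)}\leq C_h\mu^{1/2}$. Since $\partial_xV=\mu f_\mu-e^{i\mu\psi}\chi_1$ on $\Gamma_1$, this is the second estimate.
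\end{proof}

From now on, $\delta=\e^{r/18}$.

\begin{prop}\label{Bdry}
On $\Gamma_1$ we have $|w-\tilde w|\leq C\e$ and $|\partial_x(w-\tilde w)|+|q-\tilde q|\leq C\delta$. Moreover, for $v,\tilde v$ as in Lemma \ref{Aless},
\begin{equation}\label{key}
\Big|\int_M(q-\tilde q)v\tilde v\Big|\leq C\delta\|f\|_{H^{1/2}}\|\tilde f\|_{H^{1/2}} .
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{WKB} and \eqref{data},
\[
\Big|\int_{\Gamma_1}(\rho-\tilde\rho)\chi^2\Big|
=\lim_{\mu\to\infty}\mu^{-1}\big|\langle(\Lambda-\tilde\Lambda)f_\mu,\overline{f_\mu}\rangle\big|\leq C\e .
\]
Letting $h\to0$ gives $|\rho-\tilde\rho|\leq C\e$, and hence $|w-\tilde w|\leq C\e$, on $\Gamma_1$. Interpolation with the $C^2$ bound yields
\begin{equation}\label{C1}
\|(w-\tilde w)(1,\cdot)\|_{C^1(K)}\leq C\e^{1/2}.
\end{equation}

Now take $h=\e^{1/18}$ and $\mu\in\{h^{-4},2h^{-4}\}$. Put $Q=(q-\tilde q)(1,\omega_0)$ and $I=\int_K(\beta-\tilde\beta)\chi^2$. By Lemma \ref{WKB}, both $v_\mu$ and $\tilde v_\mu$ lie within $Ch\mu^{-1/2}$ of $e^{-\mu t}f_\mu$ in $L^2(M)$, and the latter function has norm at most $\mu^{-1/2}$. Since $q-\tilde q$ is bounded in $C^{0,r}$,
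\[
2\mu\int_M(q-\tilde q)v_\mu\overline{\tilde v_\mu}
=2\mu\int_M(q-\tilde q)e^{-2\mu t}\chi^2+O(h)=Q+O(h^r).
\]
Lemma \ref{Aless} and \eqref{C1} therefore give
\[
|Q-2\mu I|\leq C(h^r+\e^{1/2}\mu^2)\leq Ch^r=C\delta .
\]
Neither $Q$ nor $I$ depends on $\mu$, so the two values of $\mu$ yield $|Q|+|I|\leq C\delta$. Also $I=(\beta-\tilde\beta)(\omega_0)+O(h)$, and $\omega_0$ is arbitrary. Thus $|q-\tilde q|+|\beta-\tilde\beta|\leq C\delta$ on $\Gamma_1$. This bounds $\partial_x(w-\tilde w)=\beta w-\tilde\beta\tilde w$, and \eqref{key} follows from Lemma \ref{Aless} and \eqref{C1}.
\end{proof}

\begin{proof}[Proof of \eqref{boundary}]
Let $z=w-\tilde w$. Interpolating between Proposition \ref{Bdry} and the $C^{2,r}$ bound gives
\[
\|z(1,\cdot)\|_{C^2(K)}\leq C\e^{r/(2+r)},\qquad \|\partial_xz(1,\cdot)\|_{C^1(K)}\leq C\delta^{r/(1+r)} .
\]
The one remaining derivative is $\partial_x^2z=qw-\tilde q\tilde w-\Delta_Kz$, which is then $O(\delta)$ on $\Gamma_1$. These bounds pass to $\alpha-\tilde\alpha$ because $\alpha=w^{1/(n-2)}$.
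\end{proof}

\section{The radial stability estimate}\label{Radial}

A constant can be moved between $\phi_1$ and $\phi_2$. We use this freedom to arrange that $\phi_2=q(1,\cdot)+A$ and $\tilde\phi_2=\tilde q(1,\cdot)+A$, where $A=1+\|q\|_\infty$. Then $\phi_1,\tilde\phi_1$ are bounded in $C^{0,r}$, and by Proposition \ref{Bdry},
\begin{equation}\label{angular}
\phi_2\geq1,\qquad \|\phi_2-\tilde\phi_2\|_\infty\leq C\delta .
\end{equation}
It remains to estimate $p=\phi_1-\tilde\phi_1$.

\subsection{Preliminary results}

Let $(Y_k)$ be a real orthonormal basis of eigenfunctions of $L_K=-\Delta_K+\phi_2$, with eigenvalues $\mu_k^2$, where $\mu_k\geq1$. We have $\|Y_k\|_{H^{1/2}}^2\leq C\|Y_k\|_{H^1}\leq C\mu_k$.

\begin{lemma}\label{Gaps}
There are a constant $\ell$ and a subsequence $(\kappa_j)_{j\geq1}$ of $(\mu_k)$ such that $4j\leq\kappa_j\leq\ell j$ and $\kappa_{j+1}-\kappa_j\geq1$.
\end{lemma}

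\begin{proof}
Take $h=h_0$ in \eqref{fmu}. Since $|\nabla\psi|=1$, there is a constant $d\geq1$ with $\|(L_K-\mu^2)f_\mu\|_{L^2}\leq d\mu$ for all $\mu\geq1$. As $\|f_\mu\|_{L^2}=1$, some $k$ satisfies $|\mu_k^2-\mu^2|\leq d\mu$, and so $|\mu_k-\mu|\leq d$. Choose $\kappa_j$ within $d$ of $5dj$, and let $\ell=6d$.
\end{proof}

For $\mu\in\mathbb C$, let $s(x,\mu)$ be the solution of
\[
s''=(\phi_1+\mu^2)s,\qquad s(0)=0,\quad s'(0)=2\mu .
\]
It is entire in $\mu$ and satisfies
\begin{equation}\label{Volterra}
s(x,\mu)=2\sinh\mu x+\int_0^x\frac{\sinh\mu(x-y)}{\mu}\,\phi_1(y)s(y,\mu)\,dy .
\end{equation}
For $\re\mu\geq0$ and $0\leq y\leq1$ we have $|\mu^{-1}\sinh\mu y|\leq e^{y\re\mu}\min(1,|\mu|^{-1})$. Gronwall's inequality therefore gives, in this half-plane,
\begin{equation}\label{s}
|s|\leq Ce^{x\re\mu},\qquad |s-2\sinh\mu x|\leq\frac{C}{|\mu|}e^{x\re\mu}.
\end{equation}
The same holds for $\tilde s$. Hence there is a constant $C_0$ such that
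\begin{equation}\label{product}
\big|s\tilde s-(e^{2\mu x}+e^{-2\mu x}-2)\big|\leq\frac{C_0}{|\mu|}e^{2x\re\mu},\qquad \re\mu>0 .
\end{equation}
We fix the constant
\[
a=\max(2\ell,\,4C_0^2)
\]
and study the entire function
\begin{equation}\label{F}
F(\mu)=\int_0^1p(x)\,s(x,\mu)\,\tilde s(x,\mu)\,dx .
\end{equation}

\subsection{The estimate on the angular spectrum}

\begin{lemma}\label{Samples}
For every $k$, we have $|F(\mu_k)|\leq C\delta\mu_ke^{2\mu_k}$.
\end{lemma}

\begin{proof}
Evaluate $s$ and $\tilde s$ at $\mu=\mu_k$. Then $v=sY_k$ solves $Lv=0$, while $\tilde L(\tilde sY_k)=(\tilde\phi_2-\phi_2)\tilde sY_k$. Let $\tilde v$ solve $\tilde L\tilde v=0$ with the boundary values of $\tilde sY_k$. By \eqref{H1}, \eqref{angular} and \eqref{s}, $\|\tilde v-\tilde sY_k\|_{L^2}\leq C\delta e^{\mu_k}$. Since $q-\tilde q=p+O(\delta)$,
\[
F(\mu_k)=\int_M(q-\tilde q)v\tilde v+O(\delta e^{2\mu_k}).
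\]
Both $v$ and $\tilde v$ vanish on $\Gamma_0$, and their traces on $\Gamma_1$ have $H^{1/2}$ norm at most $C\mu_k^{1/2}e^{\mu_k}$. Now apply \eqref{key}.
\end{proof}

\subsection{Continuation to a vertical segment}

\begin{lemma}\label{Blaschke}
For every integer $T\geq a$,
\[
\sup_{|\xi|\leq3T}|F(a+i\xi)|\leq C\big(T^{-1}+\delta e^{T^3}\big).
\]
\end{lemma}

\begin{proof}
Let $\Phi(\mu)=e^{-3\mu}F(\mu)$. By \eqref{s}, $|\Phi|\leq C$ on $\re\mu\geq0$, and by Lemma \ref{Samples}, $|\Phi(\kappa_j)|\leq C\delta$. Let $j$ and $m$ run over the integers in $(T,T^2]$, and put
\[
b_j(\mu)=\frac{\mu-\kappa_j}{\mu+\kappa_j},\qquad
\Psi(\mu)=\sum_j\Phi(\kappa_j)\prod_{m\neq j}\frac{b_m(\mu)}{b_m(\kappa_j)} .
\]
We have $|b_j|\leq1$ on the half-plane, with equality on the imaginary axis. By Lemma \ref{Gaps}, $|b_m(\kappa_j)|\geq(2\ell T^2)^{-1}$ for $m\neq j$. So on the half-plane
\[
|\Psi|\leq C\delta\,T^2(2\ell T^2)^{T^2}\leq C\delta e^{T^3}.
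\]
The function $\Phi-\Psi$ vanishes at each $\kappa_j$, so $(\Phi-\Psi)/\prod_jb_j$ is holomorphic and bounded there. The maximum principle for bounded functions on a half-plane gives
\[
|\Phi-\Psi|\leq C\big(1+\delta e^{T^3}\big)\prod_j|b_j| .
\]
If $\mu=a+i\xi$ with $|\xi|\leq3T$, then $|\mu|\leq4T\leq\kappa_j$, and
\[
|b_j(\mu)|^2=1-\frac{4a\kappa_j}{|\mu+\kappa_j|^2}\leq1-\frac a{\kappa_j}\leq1-\frac2j\leq\Big(1-\frac1j\Big)^2 .
\]
Thus $\prod_j|b_j(\mu)|\leq\prod_{T<j\leq T^2}(1-1/j)=1/T$. Since $|F(\mu)|=e^{3a}|\Phi(\mu)|$, the lemma follows.
\end{proof}

\subsection{Recovery of the radial potential}

On the line $\re\mu=a$, the function $F$ is a Fourier transform up to a constant and an error. The error can be absorbed because the $L^2$ norm of $1/\mu$ on this line is only $(\pi/a)^{1/2}$.

\begin{lemma}\label{Plancherel}
For every $T\geq1$,
\[
\|p\|_{L^2(0,1)}\leq C\Big(T^{1/2}\sup_{|\xi|\leq3T}|F(a+i\xi)|+T^{-r/2}\Big).
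\]
\end{lemma}

\begin{proof}
Let $P(x)=e^{2ax}p(|x|)$ for $|x|\leq1$, and $P(x)=0$ otherwise. Put
\[
\widehat P(\xi)=\int_\R P(x)e^{2i\xi x}\,dx,\qquad G(\xi)=F(a+i\xi)+2\int_0^1p .
\]
Plancherel's theorem reads $\|\widehat P\|_2=\sqrt\pi\,\|P\|_2$. By \eqref{product},
\begin{equation}\label{error}
|G(\xi)-\widehat P(\xi)|\leq\frac{C_0}{|a+i\xi|}\int_0^1|P|\leq\frac{C_0\|P\|_2}{|a+i\xi|}.
\end{equation}
Hence $\|G-\widehat P\|_2\leq C_0a^{-1/2}\|\widehat P\|_2\leq\frac12\|\widehat P\|_2$, and so
\begin{equation}\label{coercive}
\|p\|_{L^2(0,1)}\leq\|\widehat P\|_2\leq2\|G\|_2 .
\end{equation}

We first bound $G$ for $|\xi|>T$. As $P$ is bounded in $C^{0,r}([-1,1])$, we have $\|P(\cdot+y)-P\|_2^2\leq C\min(1,|y|^{2r}+|y|)$. This is integrable against $|y|^{-1-r}dy$, so $\|P\|_{H^{r/2}(\R)}\leq C$. Together with \eqref{error}, this gives
\begin{equation}\label{tail}
\|G\|_{L^2(|\xi|>T)}\leq CT^{-r/2}.
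\end{equation}
For $|\xi|\leq T$, we remove the unknown constant $\int_0^1p$ by a translation:
\[
G(\xi)=G(\xi+2T)+F(a+i\xi)-F(a+i\xi+2iT).
\]
Therefore
\[
\|G\|_{L^2(-T,T)}\leq\|G\|_{L^2(T,3T)}+2\sqrt{2T}\sup_{|\xi|\leq3T}|F(a+i\xi)| .
\]
Combine this with \eqref{coercive} and \eqref{tail}.
\end{proof}

Let $T$ be the integer part of $(\frac12\ln\frac1\delta)^{1/3}$. Then $T\geq a$ for small $\e$, and $\delta e^{T^3}\leq e^{-T^3}\leq1/T$. The last two lemmas give $\|p\|_{L^2}\leq CT^{-r/2}$. With \eqref{angular}, we obtain
\begin{equation}\label{q}
\|p\|_{L^2(0,1)}+\|q-\tilde q\|_{L^2(M)}\leq C\eta,\qquad \eta:=\Big(\ln\frac1\e\Big)^{-r/6}.
\end{equation}

\section{Stability of the conformal factors}\label{Conf}

\subsection{The global problem}

\begin{proof}[Proof of Theorem \ref{Main1}]
Part i) was proved in Section \ref{BD}. Under the global assumption, \eqref{C1} holds at both ends of the cylinder. So $z=w-\tilde w$ satisfies
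\begin{equation}\label{trace}
\|z\|_{H^{1/2}(\partial M)}\leq C\eta .
\end{equation}
Since $Lz=(\tilde q-q)\tilde w$, the estimates \eqref{H1}, \eqref{q} and \eqref{trace} give $\|z\|_{H^1(M)}\leq C\eta$. By the Gagliardo-Nirenberg inequality,
\[
\|\alpha-\tilde\alpha\|_{C^{0,r}(M)}\leq C\|z\|_{C^1(M)}
\leq C\|z\|_{L^2(M)}^{\frac2{n+4}}\|z\|_{C^2(M)}^{\frac{n+2}{n+4}}\leq C\eta^{\frac2{n+4}},
\]
which is \eqref{interior}.
\end{proof}

\subsection{The partial problem}

In proving \eqref{interior} we used the data on $\Gamma_0$ only to obtain \eqref{trace}. Theorem \ref{Main2} is therefore a consequence of the next lemma.

\begin{lemma}\label{Far}
Under \eqref{data} alone, $\|w-\tilde w\|_{H^1(\Gamma_0)}\leq C\eta$.
\end{lemma}

\begin{proof}
Fix $k$, write $\mu=\mu_k$, and evaluate $s,\tilde s$ at $\mu$. We need three more bounds:
\begin{equation}\label{more}
|\tilde s'(1)|\leq C\mu e^\mu,\qquad |s(1)-\tilde s(1)|\leq C\eta e^\mu,\qquad |s(1)|\geq C^{-1}e^\mu .
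\end{equation}
The first follows by differentiating \eqref{Volterra}. For the second, subtract the two versions of \eqref{Volterra} and use Gronwall's inequality and \eqref{q}. The third follows from \eqref{s} when $\mu$ exceeds a suitable constant. For smaller $\mu$, \eqref{H1} applied to $sY_k$ gives $\|s\|_{H^1(0,1)}\leq C|s(1)|$. The equation for $s$ then gives $2\leq s'(0)\leq C\|s\|_{H^2(0,1)}\leq C|s(1)|$.

Expand $w$ and $\tilde w$ in the same basis: $w_k(x)=\int_Kw(x,\cdot)Y_k$ and $\tilde w_k(x)=\int_K\tilde w(x,\cdot)Y_k$. From $Lw=\tilde L\tilde w=0$ and \eqref{angular},
\[
w_k''=(\phi_1+\mu^2)w_k,\qquad \tilde w_k''=(\tilde\phi_1+\mu^2)\tilde w_k+O(\delta).
\]
By Proposition \ref{Bdry}, the Cauchy data of $w_k$ and $\tilde w_k$ at $x=1$ differ by $O(\delta)$. Comparing their Wronskians with $s$ and $\tilde s$ at the two endpoints, we find
\begin{align*}
2\mu\,w_k(0)&=w_k(1)s'(1)-w_k'(1)s(1),\\
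2\mu\,\tilde w_k(0)&=w_k(1)\tilde s'(1)-w_k'(1)\tilde s(1)+O(\delta\mu e^\mu).
\end{align*}
Now eliminate $w_k'(1)$. Since $(s'\tilde s-s\tilde s')'=p\,s\tilde s$, we have $(s'\tilde s-s\tilde s')(1)=F(\mu)$, and Lemma \ref{Samples} gives
\[
\tilde s(1)w_k(0)-s(1)\tilde w_k(0)=\frac{w_k(1)F(\mu)}{2\mu}+O(\delta e^{2\mu})=O(\delta e^{2\mu}).
\]
Dividing by $s(1)$ and using \eqref{more}, we obtain
\begin{equation}\label{modes}
|w_k(0)-\tilde w_k(0)|\leq C\big(\eta\,|w_k(0)|+\delta e^{\mu_k}\big).
\end{equation}
The exponential factor multiplies only $\delta$, which is why no second logarithm appears.

Let $z_0=(w-\tilde w)(0,\cdot)$ and $R=\frac12\ln\frac1\delta$. Since $L_K\geq-\Delta_K$, Weyl's bound shows that at most $CR^{n-1}$ indices have $\mu_k\leq R$. Use \eqref{modes} for these indices and the $C^2$ bound on $z_0$ for the others:
\begin{align*}
\|z_0\|_{H^1(K)}^2&\leq\sum_k\mu_k^2|w_k(0)-\tilde w_k(0)|^2\\
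&\leq C\eta^2\|w(0,\cdot)\|_{H^1(K)}^2+C\delta R^{n+1}+R^{-2}\|L_Kz_0\|_{L^2(K)}^2\leq C\eta^2 .\qedhere
\end{align*}
\end{proof}

\end{document}
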